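\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sq}{Sq}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem*{claim}{Claim}
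\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[4-manifolds and centralisers of involutions]{Homotopy classification of 4-manifolds with finite fundamental group via centralisers of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group, we compute the torsion groups that obstruct the classification of $4$-manifolds by their quadratic $2$-type, in terms of mod $2$ cohomology and the centralisers of involutions. In the oriented case they vanish for a group and all of its subgroups exactly when every $2$-subgroup with non-cyclic centre is generated by two elements. For all such groups the quadratic $2$-type determines the homotopy type.
\end{abstract}

\maketitle

\section{Introduction}

By a Poincar\'e $4$-complex we mean a connected, finite, $4$-dimensional CW complex $X$, with an orientation character $w\in H^1(X;\F_2)$ and a class $[X]\in H_4(X;\Z^w)$ that induces Poincar\'e duality for all local coefficients. Spaces and maps are based. The \emph{quadratic $2$-type} of $X$ is
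\[[\pi_1(X),w,\pi_2(X),k_X,\lambda_X],\]
where $k_X$ is the first $k$-invariant and $\lambda_X$ is the equivariant intersection form.

Let $\pi$ be a finite group and let $w\in H^1(\pi;\F_2)$. Consider a class of Poincar\'e $4$-complexes with this fundamental group and orientation character. We say that the quadratic $2$-type \emph{strongly classifies} the class if, for any two members $X$ and $Y$, every equivalence of their Postnikov $2$-types that respects $w$ and $\lambda$ is induced by a homotopy equivalence $X\to Y$ taking $[X]$ to $[Y]$. In that case every isomorphism of quadratic $2$-types is realised by a homotopy equivalence.

For oriented complexes, strong classification has been established one family of groups at a time. The simply-connected case goes back to Whitehead and Milnor. Hambleton and Kreck \cite{HK} treated groups with $4$-periodic cohomology, and Bauer \cite{bauer} treated groups whose $2$-Sylow subgroup is cyclic or generalised quaternion. Kasprowski, Powell and Ruppik \cite{KPR} added the abelian $2$-Sylow subgroups with two generators, and Kasprowski, Nicholson and Ruppik \cite{KNR} added the dihedral ones. The last two results rest on calculations with explicit resolutions. Computer calculations reported in those papers show that the relevant obstruction group is nonzero for some groups of order $8$ and $16$. Our main theorem identifies the largest subgroup-closed class of finite groups to which these results extend.

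\begin{thm}\label{thm:main}
Let $\pi$ be a finite group and let $w\in H^1(\pi;\F_2)$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every $2$-subgroup of $\pi$ with non-cyclic centre is generated by two elements, and $w$ vanishes on all elements of order two.
\item For every subgroup $\pi'\leq\pi$, the quadratic $2$-type strongly classifies Poincar\'e $4$-complexes with fundamental group $\pi'$ and orientation character $w|_{\pi'}$.
\item For every subgroup $\pi'\leq\pi$, the quadratic $2$-type strongly classifies closed smooth $4$-manifolds with fundamental group $\pi'$ and orientation character $w|_{\pi'}$.
\end{enumerate}
In particular, if \textup{(i)} holds, then the homotopy type of a Poincar\'e $4$-complex with fundamental group $\pi$ and orientation character $w$ is determined by its quadratic $2$-type.
\end{thm}

The condition on $2$-subgroups excludes just three subgroups: $(\Z/2)^3$, $Q_8\times\Z/2$ and one group of order $32$ (Lemma~\ref{lem:blackburn}). It holds whenever the $2$-Sylow subgroup is metacyclic, and this case alone contains all the results listed above, as well as semidihedral $2$-Sylow subgroups. It also holds for every finite subgroup of $SL_3(k)$ when $k$ is a field of characteristic other than $2$, since there the centraliser of a Klein four-group is a torus of rank two. This covers the finite subgroups of $U(2)$ and $SU(3)$, and the groups $GL_2(q)$, $SL_3(q)$ and $SU_3(q)$ for $q$ odd.

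The link with algebra is the following theorem of Hambleton--Kreck and Teichner; see \cite[Theorem~1.5 and Section~3]{KT}. Let $\Gamma$ denote Whitehead's quadratic functor and put
\[T(X):=\Tors\big(\Z^w\otimes_{\Z\pi}\Gamma(\pi_2(X))\big).\]

\begin{thm}[\cite{HK,teichner,KT}]\label{thm:HKT}
Let $X$ be a Poincar\'e $4$-complex with finite fundamental group, and let $f\colon X\to B$ be the map to its Postnikov $2$-type. The map $\Gamma(\pi_2(X))\cong H_4(\wt B)\to H_4(B;\Z^w)$ embeds $T(X)$ in $H_4(B;\Z^w)$. Consider Poincar\'e $4$-complexes $Y$ with a $3$-connected map $g\colon Y\to B$ inducing the same orientation character and intersection form as $f$. Then $(Y,g)\mapsto g_*[Y]-f_*[X]$ is a bijection from the set of these, up to homotopy equivalence over $B$, to $T(X)$.
\end{thm}

Let $K$ be a finite $2$-complex with fundamental group $\pi$, let $A:=\pi_2(K)$, and let $A^*:=\Hom(A,\Z)$. The group $T(X)$ is controlled by
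\[\cK:=\Tors\big(\Z^w\otimes_{\Z\pi}\Gamma(A)\big)\quad\text{and}\quad\cC:=\Tors\big(\Z^w\otimes_{\Z\pi}\Gamma(A^*)\big).\]
The modules $A$ and $A^*$ are called $\ker d_2$ and $\coker d^2$ in \cite{KPR}. We compute $\cK$ and $\cC$, up to extension, for all finite groups.

From now on cohomology has coefficients in $\F_2$ unless others are indicated. For an involution $t\in\pi$, let $Z_t$ be its centraliser and define $\mu_t\colon Z_t\times\Z/2\to\pi$ by $\mu_t(g,i)=gt^i$. Write $H^*(\Z/2)=\F_2[u]$. For $x\in H^n(\pi)$, define $\varphi_t^i(x)\in H^i(Z_t)$ by
\[\mu_t^*(x)=\sum_i\varphi_t^i(x)\,u^{n-i}.\]
With $t$ running over representatives of the conjugacy classes of involutions, we obtain linear maps
\[\Phi:=(\varphi_t^1)_t\colon H^{\mathrm{odd}}(\pi)\to\bigoplus_tH^1(Z_t),\qquad
\Psi:=(\varphi_t^0+\varphi_t^1+\varphi_t^2)_t\colon H^{\mathrm{even}}(\pi)\to\bigoplus_tH^{\leq2}(Z_t).\]
Subscripts denote restriction to the listed degrees. For instance, $\Phi_{1,3}$ is defined on $H^1(\pi)\oplus H^3(\pi)$. We write $(-)^\vee$ for $\Hom(-,\Q/\Z)$.

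\begin{thm}\label{thm:formula}
Let $\pi$ be any finite group and suppose that $w$ vanishes on involutions, for example $w=0$. There are exact sequences
\[0\to\coker\Phi_5\to\cK^\vee\to\ker\Psi_6\to0\quad\text{and}\quad0\to\coker\Phi_{1,3}\to\cC\to\ker\Psi_{2,4}\to0.\]
\end{thm}

For any one finite group, this turns the question of strong classification into linear algebra over $\F_2$ in degrees at most six.

\begin{cor}\label{cor:criterion}
The quadratic $2$-type strongly classifies Poincar\'e $4$-complexes with finite fundamental group $\pi$ and orientation character $w$ if and only if $w$ vanishes on involutions, $\Phi_{1,3}$ and $\Phi_5$ are surjective, and $\Psi_{2,4}$ and $\Psi_6$ are injective. Whenever $w$ vanishes on involutions, each quadratic $2$-type contains at most $|\cK|\cdot|\cC|$ homotopy types.
\end{cor}

The proofs are arranged as follows. In Section~\ref{sec:gamma} we recover $\Gamma(A)$ and the dual of $\Gamma(A^*)$ from the action of $\pi\times\Z/2$ on the join $\wt K*\wt K$. Away from the diagonal, this action fails to be free only on the graphs of the involutions, which is how centralisers enter. Section~\ref{sec:computation} deduces Theorem~\ref{thm:formula}. Section~\ref{sec:application} proves Corollary~\ref{cor:criterion} and realises all of $\cC$ by smooth manifolds. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, using Blackburn's list of minimal non-metacyclic groups and Symonds' regularity theorem. Section~\ref{sec:examples} checks the formula against the computer calculations in \cite{KPR}.

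Several ingredients have precedents. The reduction of $T(X)$ to $\cK$ and $\cC$ is due, for $w=0$, to \cite{HK,bauer,KPR}. The relation between $\Gamma$ and symmetric squares of suspensions goes back to Dold and Puppe \cite{DP}, and computing Tate homology on a singular set is standard \cite[Chapter~X]{brown}. For groups without involutions, Kuz'min and St\"ohr identified the torsion in the coinvariants of the exterior square of a relation module with $H_4(\pi;\F_2)$; see \cite{kuzmin,stohr}. The maps $\mu_t^*$ are familiar from \cite{HLS}, and the argument for Proposition~\ref{prop:cyclic} follows ideas of Carlson \cite{carlson} and Kuhn \cite{kuhn} on classes that vanish on centralisers.

\begin{rem}
The converse statements above concern strong classification. A self-equivalence of $B$ can permute the pairs in Theorem~\ref{thm:HKT}, so $T(X)\neq0$ does not by itself give distinct homotopy types with isomorphic quadratic $2$-types. We do not claim to construct such examples.
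\end{rem}

The subgroups in Theorem~\ref{thm:main} cannot be left out: Example~\ref{ex:168} gives a group with $2$-Sylow subgroup $(\Z/2)^3$ and $\cK=\cC=0$. We know of no such example among $2$-groups.

\begin{question}
Does every finite $2$-group with $\cK=\cC=0$ for $w=0$ satisfy condition \textup{(i)} of Theorem~\ref{thm:main}?
\end{question}

\section{Whitehead's \texorpdfstring{$\Gamma$}{Gamma} groups and joins}\label{sec:gamma}

A \emph{lattice} is a $\Z\pi$-module that is finitely generated and free over $\Z$. For a lattice $M$, we identify $\Gamma(M)$ with the group of symmetric tensors in $M\otimes M$. It is generated by the elements $\gamma(a):=a\otimes a$. The symmetric square $S^2M$ is the group of coinvariants of the swap on $M\otimes M$, so that $\Gamma(M^*)\cong(S^2M)^*$. We write $M^w:=M\otimes\Z^w$ and note that $\Gamma(M^w)\cong\Gamma(M)$.

\subsection{Tate homology}
We index Tate homology so that $\wh H_n=H_n$ for $n\geq1$. For a lattice $M$ we have
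\[\wh H_0(\pi;M^w)=\Tors(\Z^w\otimes_{\Z\pi}M)\quad\text{and}\quad\wh H_n(\pi;M)^\vee\cong\wh H_{-n-2}(\pi;M^*);\]
see \cite[Chapter~VI]{brown}. Hence
\begin{equation}\label{eq:tate}
\cK=\wh H_0(\pi;\Gamma(A)^w)\quad\text{and}\quad\cC\cong\wh H_{-2}(\pi;(S^2A)^w)^\vee.
\end{equation}

We also use the Tate hyperhomology of a chain complex $N$ of $\Z\pi$-modules with bounded homology, defined by passing to a quasi-isomorphic bounded complex. It has long exact sequences and vanishes on bounded complexes of free modules. If $H_i(N)=0$ for $i>d$, then the natural map $\wh H_n(\pi;N)\to H_n(\pi;N)$ is an isomorphism for $n>d$.

\subsection{Chain models for \texorpdfstring{$\Gamma(A)$ and $S^2A$}{the quadratic functors}}
Let $\langle\sigma\rangle$ be a group of order two, and let a superscript minus denote twisting by its sign character. For a $\sigma$-space $Y$ put
\[\cB(Y):=C_*(S^\infty)\otimes_{\Z\langle\sigma\rangle}C_*(Y)^-.\]
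Here we use singular chains on $Y$ and the standard cellular chains on $S^\infty$. The complex $W:=C_*(S^\infty)\otimes_{\Z\langle\sigma\rangle}\Z^-$ is the direct sum of complexes $W^j=(\Z\xrightarrow{2}\Z)$ for $j\geq0$, with $W^j$ in degrees $2j+1$ and $2j$. The fixed set gives a subcomplex $\cB(Y^\sigma)=W\otimes C_*(Y^\sigma)$. For $m\geq0$ define
\[\cB_m(Y):=\cB(Y)\Big/\bigoplus_{j\geq m}W^j\otimes C_*(Y^\sigma).\]
An inclusion $Y'\subseteq Y$ of $\sigma$-spaces induces an injection on $\cB_m$, whose cokernel we call $\cB_m(Y,Y')$.

We may take $K$ to be simplicial. Let $E:=\wt K$, so that $A=H_2(E;\Z)$, and let $CE$ be the cone on $E$. Put
\[U:=CE\times CE\quad\text{and}\quad J:=(CE\times E)\cup(E\times CE).\]
Thus $J$ is the join $E*E$. Let $\pi$ act diagonally and let $\sigma$ swap the factors. The $\sigma$-fixed pair of $(U,J)$ is $(CE,E)$.

\begin{lem}\label{lem:model}
For $m=1,2$ the homology of $\cB_m(U,J)$ is concentrated in degree $6$. As a $\Z\pi$-module it is $M_1:=\Gamma(A)$ for $m=1$, and $M_2:=S^2A$ for $m=2$.
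\end{lem}

\begin{proof}
The homology of $(CE,E)$ is $A$, in degree $3$. So the homology of $(U,J)$ is $A\otimes A$, in degree $6$, and $\sigma$ acts on it by minus the swap. It follows that $\cB(U,J)$ has no homology below degree $6$, and that $H_6(\cB(U,J))=S^2A$.

The subcomplex $F^j:=W^j\otimes C_*(CE,E)$ has homology $A/2$, in degree $2j+3$. Since $\sigma$ acts freely outside $U^\sigma$, the quotient $\cB_0(U,J)$ of $\cB(U,J)$ by $\bigoplus_jF^j$ is quasi-isomorphic to a twisted cellular chain complex of the pair $(U/\sigma,(J\cup U^\sigma)/\sigma)$. This consists of free abelian groups in degrees at most $6$. Hence $H_6(\cB_0(U,J))$ is torsion free, and $\bigoplus_jF^j\to\cB(U,J)$ is an isomorphism on homology in degrees at least $7$. The summands with homology in that range are those with $j\geq2$. This proves the case $m=2$.

Dividing $\cB_2(U,J)$ by $F^1$ shows that $\cB_1(U,J)$ has a single homology group $M$, in degree $6$, and that there is an exact sequence
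\[0\to S^2A\to M\to A/2\to0.\]
Dividing further by $F^0$ does not change $H_6$, so $M$ is torsion free. Thus $M$ is a subgroup of $S^2A\otimes\Q$ containing $S^2A$ with index $2^{\rk A}$.

The construction is natural for all maps between simply-connected finite $2$-complexes. For $E=S^2$ it must give $M=\frac12\Z$. Every $a\in A$ is represented by a map $S^2\to E$, so in general $M$ contains $a^2/2$. The map $\gamma(a)\mapsto a^2/2$ embeds $\Gamma(A)$ equivariantly in $S^2A\otimes\Q$, and its image also contains $S^2A$ with index $2^{\rk A}$. This image is therefore $M$.
\end{proof}

\subsection{An exact sequence}
We write $u$ for the nontrivial character of $\langle\sigma\rangle$, and for the generator of $H^1(\RP^\infty)$. Put $W_m:=W/\bigoplus_{j\geq m}W^j$.

\begin{prop}\label{prop:sequence}
Suppose that $w$ vanishes on involutions. For $m=1,2$ and $n\geq4$ there is an exact sequence
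\[S_n\xrightarrow{\alpha_n}H_n(\pi;W_m^w)\to\wh H_{n-6}(\pi;M_m^w)\to S_{n-1}\xrightarrow{\alpha_{n-1}}H_{n-1}(\pi;W_m^w),\]
where
\[S_n:=\bigoplus_tH_n(E/Z_t\times\RP^\infty;\Z^{w+u}).\]
On the summand indexed by $t$, the map $\alpha_n$ is induced by the classifying map $E/Z_t\to BZ_t$, the homomorphism $Z_t\times\Z/2\to\pi\times\langle\sigma\rangle$ sending $(g,i)$ to $(gt^i,\sigma^i)$, and the projection
\[H_n(\pi\times\langle\sigma\rangle;\Z^{w+u})=H_n(\pi;W^w)\to H_n(\pi;W_m^w).\]
\end{prop}

\begin{proof}
Twist the sequence $0\to\cB_m(J)\to\cB_m(U)\to\cB_m(U,J)\to0$ by $w$ and take Tate homology. Lemma~\ref{lem:model} describes the third term. Since $U$ is equivariantly contractible, the projection $\cB_m(U)\to W_m$ is a quasi-isomorphism.

The group $\pi$ acts freely on $J$. So every nontrivial stabiliser in $\pi\times\langle\sigma\rangle$ is generated by an element $t\sigma$ with $t^2=1$. The fixed set of $t\sigma$ is the graph $E_t:=\{(x,tx)\mid x\in E\}$, and these graphs are pairwise disjoint. Let $\Sigma$ be the union of the $E_t$ with $t\neq1$.

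The complex $\cB_m(J,\Sigma)$ has the subcomplex $W_m\otimes C_*(E_1)$, with quotient $\cB_0(J,\Sigma)$. Both are quasi-isomorphic to bounded complexes of free $\Z\pi$-modules. For the first this holds because $\pi$ acts freely on $E_1$, and for the second because $\pi\times\langle\sigma\rangle$ acts freely outside $\Sigma\cup E_1$. We may therefore replace $\cB_m(J)$ by $\cB_m(\Sigma)$ in Tate homology.

As $\sigma$ acts freely on the $2$-complex $\Sigma$, we have $\cB_m(\Sigma)=\cB(\Sigma)$, and its homology lies in degrees at most $2$. The same bound holds for $W_m$. So in degrees at least $3$, Tate homology agrees with ordinary hyperhomology for both complexes.

Finally, $H_n(\pi;\cB(\Sigma)^w)$ is the $(\pi\times\langle\sigma\rangle)$-equivariant homology of $\Sigma$ with coefficients in $\Z^{w+u}$. The components of $\Sigma$ are permuted by conjugation of involutions. The stabiliser of $E_t\cong E$ is $Z_t\times\langle t\sigma\rangle$, and its second factor acts trivially. Since $w(t)=0$, the character $w+u$ restricts to $w$ on the first factor and is nontrivial on the second. This identifies $S_n$ and $\alpha_n$.
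\end{proof}

\section{The computation of \texorpdfstring{$\cK$ and $\cC$}{K and C}}\label{sec:computation}

We first record some properties of the maps $\varphi_t^i$. They commute with restriction to subgroups containing $t$, and
\[\varphi_t:=\varphi_t^0+\varphi_t^1+\varphi_t^2\colon H^*(\pi)\to H^*(Z_t)/H^{>2}(Z_t)\]
is a ring homomorphism. If $x$ has degree $n$, then $\varphi_t^n(x)$ is the restriction of $x$ to $Z_t$, and $\varphi_t^0(x)u^n$ is its restriction to $\langle t\rangle$. We regard classes of degree one as homomorphisms to $\F_2$.

\begin{lem}\label{lem:phi}
\begin{enumerate}[(a)]
\item For $x\in H^n(\pi)$ we have $(\varphi_t^1x)(t)=n\,\varphi_t^0x$ and $\varphi_t^1(\varphi_t^2x)=(n-1)\,\varphi_t^1x$.
\item Let $G\leq\pi$ and $x\in H^*(G)$. Then
\[\varphi_t^i(\tr_G^\pi x)=\sum_s\tr_{Z_t\cap gGg^{-1}}^{Z_t}\big(g\cdot\varphi_s^i(x)\big),\]
where $s=g^{-1}tg$ runs over representatives of the $G$-conjugacy classes of involutions in $G$ that are conjugate to $t$ in $\pi$.
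\end{enumerate}
\end{lem}

\begin{proof}
For (a), pull $x$ back along the map $Z_t\times\Z/2\times\Z/2\to\pi$, $(g,i,j)\mapsto gt^{i+j}$. Factoring this map in two ways gives
\[\sum_{i,k}\varphi_t^k(\varphi_t^ix)\,v^{i-k}u^{n-i}=\sum_k\varphi_t^k(x)\,(u+v)^{n-k}.\]
Now compare the coefficients of $vu^{n-1}$ and of $vu^{n-2}$.

For (b), the double coset formula writes $\mu_t^*\tr_G^\pi x$ as a sum of transfers, one from the stabiliser $P$ of each orbit of $Z_t\times\Z/2$ on $\pi/G$. If $P$ does not contain $\Z/2$, then this transfer factors through the transfer from $P$ to $P\times\Z/2$, which is zero mod $2$. The remaining orbits consist of cosets $gG$ fixed by $t$. They give the stated terms.
\end{proof}

\begin{lem}\label{lem:dual}
Let $Y$ be a CW complex of finite type and let $w\in H^1(Y)$. Evaluation on mod $2$ reductions gives an isomorphism
\[\bigoplus_{j\geq0}H^{n-2j}(Y)\,u^{2j}\xrightarrow{\cong}H_n(Y\times\RP^\infty;\Z^{w+u})^\vee.\]
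The terms with $j<m$ form the dual of the quotient defined by $W\to W_m$. A class $yu^{2j+1}$ evaluates in the same way as $(\Sq^1y+wy)u^{2j}$.
\end{lem}

\begin{proof}
The homology is that of $C_*(Y;\Z^w)\otimes W$. Reduction mod $2$ in degree $2j$ is a quasi-isomorphism from $W^j$ to a copy of $\F_2$ in that degree. This gives the first two assertions. The Bockstein twisted by $w+u$ is $\Sq^1+w+u$, and its image vanishes on reductions of classes with coefficients in $\Z^{w+u}$. Applying it to $yu^{2j}$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Dualise Proposition~\ref{prop:sequence}, once with $(m,n)=(1,6)$ and once with $(m,n)=(2,4)$. By \eqref{eq:tate}, this exhibits $\cK^\vee$, respectively $\cC$, as an extension with subgroup $\coker\alpha_{n-1}^\vee$ and quotient $\ker\alpha_n^\vee$.

By Lemma~\ref{lem:dual}, the domain of $\alpha_k^\vee$ is $\bigoplus_{j<m}H^{k-2j}(\pi)$. The $t$-component of the image of $x\in H^{k-2j}(\pi)$ is represented by
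\[\mu_t^*(x)u^{2j}=\sum_i\varphi_t^i(x)u^{k-i}.\]
The complex $E/Z_t$ is $2$-dimensional, and $H^i(Z_t)\to H^i(E/Z_t)$ is bijective for $i\leq1$ and injective for $i=2$. Put $y:=\varphi_t^1(x)$. After removing the odd powers of $u$ by Lemma~\ref{lem:dual}, the $t$-component of $\alpha_k^\vee(x)$ becomes
\begin{align*}
y+\varphi_t^0(x)w&\in H^1(Z_t)&&\text{for $k$ odd},\\
\big(\varphi_t^0(x),\ \varphi_t^2(x)+y^2+wy\big)&\in H^0(E/Z_t)\oplus H^2(E/Z_t)&&\text{for $k$ even}.
\end{align*}
These expressions are additive, so they also hold for inhomogeneous $x$.

Let $k$ be odd. Then $\varphi_t^0(x)=y(t)$ by Lemma~\ref{lem:phi}(a). The map $y\mapsto y+y(t)w$ is an automorphism of $H^1(Z_t)$, because $w(t)=0$. Hence $\coker\alpha_k^\vee$ is isomorphic to the cokernel of $\Phi$ in the relevant degrees.

Let $k$ be even. If $\Psi(x)=0$, then clearly $\alpha_k^\vee(x)=0$. Conversely, suppose that $\varphi_t^0(x)=0$ and $\varphi_t^2(x)=y^2+wy$. By Lemma~\ref{lem:phi}(a), $y(t)=0$ and $y=\varphi_t^1(y^2+wy)$. The right hand side is zero, since $y$ and $w$ both vanish on $t$. Thus $y=0$ and $\varphi_t^2(x)=0$. Hence $\ker\alpha_k^\vee$ is the kernel of $\Psi$ in the relevant degrees.
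\end{proof}

\section{Application to Poincar\'e complexes and smooth manifolds}\label{sec:application}

Thicken $K$ to a smooth $5$-dimensional handlebody $N$ with orientation character $w$ and handles of index at most $2$. The closed $4$-manifold $D:=\partial N$ has fundamental group $\pi$. By duality $H_3(\wt N,\wt D;\Z)\cong(A^*)^w$, and the homology sequence of the pair reads
\[0\to(A^*)^w\to\pi_2(D)\to A\to0.\]
It splits, because $D\to N$ is $2$-connected and so $K\to N$ deforms into $D$. The submodule $(A^*)^w$ is generated by the belt spheres of the $2$-handles. These are disjointly embedded and have trivial normal bundles.

\begin{prop}\label{prop:bound}
Suppose that $w$ vanishes on involutions. Every Poincar\'e $4$-complex $X$ with fundamental group $\pi$ and orientation character $w$ satisfies $|T(X)|\leq|\cK|\cdot|\cC|$. Moreover $T(D)\cong\cK\oplus\cC$.
\end{prop}

\begin{proof}
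Dimension shifting in each factor gives $\wh H_0(\pi;A\otimes A^*)\cong\wh H_0(\pi;\Z)=0$. The statement about $D$ now follows from the decomposition
\[\Gamma(M\oplus M')\cong\Gamma(M)\oplus(M\otimes M')\oplus\Gamma(M').\]
If $F$ is a finitely generated free module, then $\Gamma(F)$ is a permutation module whose stabilisers have order at most two. As $w$ vanishes on these, $\Z^w\otimes_{\Z\pi}\Gamma(F)$ is torsion free. Also $M\otimes F$ is free. So $\wh H_0(\pi;\Gamma(M)^w)$ does not change when a free summand is added to $M$.

Let $(C_*,d_*)$ be the cellular chain complex of $\wt X$ and put $L:=\coker d_3$. There is an exact sequence $0\to\pi_2(X)\to L\to\im d_2\to0$. The module $\pi_2(X)$ is a lattice by duality, and hence so is $L$. Pulling the sequence back along $C_2\to\im d_2$ gives an exact sequence of lattices
\[0\to\ker d_2\to\pi_2(X)\oplus C_2\to L\to0.\]
By duality, $0\to L^*\to C_2^*\to C_3^*\to C_4^*\to\Z^w\to0$ is exact. Schanuel's lemma shows that $\ker d_2$ is stably isomorphic to $A$, and that $L$ is stably isomorphic to $(A^*)^w$.

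By \cite[Lemma~4]{bauer}, $\Gamma(\pi_2(X)\oplus C_2)$ has a filtration with quotients $\Gamma(\ker d_2)$, $\ker d_2\otimes L$ and $\Gamma(L)$. The half exact functor $\wh H_0(\pi;(-)^w)$ sends these to $\cK$, $0$ and $\cC$. This gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
By Theorem~\ref{thm:HKT}, strong classification holds if and only if $T(X)=0$ for all $X$. If $w(t)\neq0$ for an involution $t$, then the orbit of $1\otimes t+t\otimes1$ contributes a summand $\Z/2$ to $\Z^w\otimes_{\Z\pi}\Gamma(\Z\pi)$. So $T(D\#\CP^2)\neq0$, as observed in \cite{KT}. Otherwise, apply Proposition~\ref{prop:bound} and Theorem~\ref{thm:formula}.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $f\colon D\to B$ be the map to the Postnikov $2$-type. Every $\theta\in\cC\subseteq T(D)$ corresponds, under Theorem~\ref{thm:HKT}, to a closed smooth $4$-manifold. In particular, strong classification fails for closed smooth $4$-manifolds if $\cC\neq0$.
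\end{prop}

\begin{proof}
Represent $\theta$ by $\sum_{i=1}^k\varepsilon_i\gamma(x_i)$, with $\varepsilon_i=\pm1$ and $x_i\in(A^*)^w\subseteq\pi_2(D)$. Let
\[D':=D\,\#\,\varepsilon_1\CP^2\,\#\cdots\#\,\varepsilon_k\CP^2,\]
and let $e_i$ be the class of $\CP^1$ in the $i$th summand. Define $g'\colon D'\to B$ by pinching to a wedge, using $f$ on $D$, and using the map $\CP^2\to\wt B=K(\pi_2(D),2)\to B$ with $e_i\mapsto-x_i$ on the $i$th summand. Then $g'_*[D']=f_*[D]+\theta$.

Tube the $i$th copy of $\CP^1$ to parallel copies of belt spheres, along disjoint arcs. In this way the classes $e_i+x_i$ are represented by disjoint smoothly embedded spheres with normal Euler numbers $\pm1$. Blow these spheres down to obtain a closed smooth manifold $Y$. Since $g'$ is null-homotopic on their tubular neighbourhoods, it factors up to homotopy through the degree one collapse $D'\to Y$. The resulting map $g\colon Y\to B$ satisfies $g_*[Y]=f_*[D]+\theta$.

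The map $g$ is an isomorphism on $\pi_1$, and also on $\pi_2(Y)=\pi_2(D')/\langle e_i+x_i\rangle$, so it is $3$-connected. The intersection form is determined by the transfer of the fundamental class to $H_4(\wt B)=\Gamma(\pi_2(D))$; see \cite[Section~2]{KT}. This group is torsion free, so $\theta$ transfers to zero. Hence $f$ and $g$ induce the same form.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Blackburn \cite[Theorem~3.2]{blackburn} showed that there are four non-metacyclic finite $2$-groups all of whose proper subgroups are metacyclic. They are $(\Z/2)^3$, $Q_8\times\Z/2$, the central product $Q_8\circ\Z/4$, and a group $G_{32}$ of order $32$. The centre of $G_{32}$ is a Klein four-group, equals the Frattini subgroup, and contains every involution.

\begin{lem}\label{lem:blackburn}
For a finite group $\pi$ the following are equivalent.
\begin{enumerate}[(a)]
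\item Every $2$-subgroup with non-cyclic centre is generated by two elements.
\item No subgroup is isomorphic to $(\Z/2)^3$, $Q_8\times\Z/2$ or $G_{32}$.
\item Every $2$-subgroup with non-cyclic centre is metacyclic and has exactly three involutions.
\end{enumerate}
\end{lem}

\begin{proof}
The groups in (b) have non-cyclic centre and need three generators, so (a) implies (b). Assume (b), and let $S$ be a $2$-subgroup with a central Klein four-group $V$. An involution of $S$ outside $V$ would give a copy of $(\Z/2)^3$. So $S$ has three involutions, and does not contain $Q_8\circ\Z/4$, which has seven. By Blackburn's theorem $S$ is metacyclic. Thus (b) implies (c), and (c) clearly implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (i) passes to subgroups. To deduce (ii) it therefore suffices, by Theorem~\ref{thm:HKT} and Proposition~\ref{prop:bound}, to show that (i) implies $\cK=\cC=0$. By Theorem~\ref{thm:formula} both are $2$-groups. Restriction in Tate homology thus embeds them in the corresponding groups for a $2$-Sylow subgroup $S$, formed with the $2$-complex $E/S$. These vanish if $S$ is trivial. Otherwise they vanish by Theorem~\ref{thm:formula}, together with Propositions~\ref{prop:noncyclic} and~\ref{prop:cyclic} below.

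It is clear that (ii) implies (iii). Suppose that (i) fails. If $w(t)\neq0$ for an involution $t$, then (iii) fails for $\pi'=\langle t\rangle$. Indeed, Kim, Kojima and Raymond \cite{KKR} found closed smooth nonorientable $4$-manifolds with fundamental group $\Z/2$ that have isomorphic quadratic $2$-types and are not homotopy equivalent. Otherwise, $\pi$ has one of the subgroups $\pi'$ listed in Lemma~\ref{lem:blackburn}(b). For this subgroup $\cC\neq0$, by Theorem~\ref{thm:formula} and Proposition~\ref{prop:bad} below. So (iii) fails by Proposition~\ref{prop:smooth}.
\end{proof}

\subsection{The computation for non-cyclic centre}

\begin{prop}\label{prop:noncyclic}
Let $S$ be a metacyclic $2$-group with a central Klein four-group $V$. Then $\Phi_{1,3}$ and $\Phi_5$ are bijective, and $\Psi_{2,4}$ and $\Psi_6$ are injective. Moreover, the square of every class in $H^1(V)$ extends to $S$.
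\end{prop}

\begin{proof}
A metacyclic group contains no $(\Z/2)^3$, so all involutions of $S$ lie in $V$.

\begin{claim}
There are classes $a_1,a_2\in H^1(S)$ and $\xi_1,\xi_2\in H^2(S)$ with the following properties.
\begin{enumerate}[(1)]
\item $H^*(S)$ is free over the polynomial ring $\F_2[\xi_1,\xi_2]$, with basis $1,a_1,a_2,a_1a_2$.
\item $\xi_i|_V=v_i^2$ for a basis $v_1,v_2$ of $H^1(V)$.
\item If $S$ is abelian, then $\varphi_t^1(\xi_i)=0$ for all $t$ and $i$. Otherwise $a_1$ and $a_2$ vanish on $V$.
\end{enumerate}
\end{claim}

If $S$ is a product of two cyclic groups, take the generators of $H^1$ and $H^2$ of the factors. Each $\xi_i$ is the reduction of the first Chern class of a character, so $\mu_t^*\xi_i=\xi_i+v_i(t)u^2$.

Now let $S$ be nonabelian. Choose a normal cyclic subgroup $\langle g\rangle$ of order $m$, with cyclic quotient of order $n$ generated by the image of $h$. Write $hgh^{-1}=g^r$. Then $m\geq4$, and $V$ is generated by $g^{m/2}$ and an element $g^kh^{n/2}$. Since the latter is a central involution,
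\[r^{n/2}\equiv1\pmod m,\qquad k(r-1)\equiv0\pmod m,\qquad h^n=g^{-2k}.\]
Hence $r^n\equiv1$ and $2k(r-1)\equiv0$ modulo $2m$. These are the conditions for
\[\wt S:=\langle g,h\mid g^{2m}=1,\ h^n=g^{-2k},\ hgh^{-1}=g^r\rangle\]
to have order $2mn$. So $\wt S$ is a central extension of $S$ by $\Z/2$. Let $\xi_1$ be its class, which is nonzero on $\langle g^{m/2}\rangle$. The preimage of $V$ in $\wt S$ is abelian, because $\frac m2(r^{n/2}-1)\equiv0\pmod{2m}$. Thus $\xi_1|_V=v_1^2$ with $v_1(g^{m/2})=1$.

Let $a_2$ and $\xi_2$ be inflated from the generators of $H^1$ and $H^2$ of $S/\langle g\rangle$. Then (2) holds. As $S$ is not cyclic, there is a class $a_1\in H^1(S)$ with $a_1(g)=1$. The classes $\xi_1^j$ and $a_1\xi_1^j$ restrict to a basis of $H^*(\langle g\rangle)$, so the Leray--Hirsch theorem gives (1). If a class of degree one were nonzero on $V$, then $S$ would be the product of $\Z/2$ and a cyclic group. This gives (3) and proves the claim.

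Identify an involution $t$ with the point $(v_1(t),v_2(t))\in\F_2^2\setminus\{0\}$. Then $\varphi_t^0(f)=f(t)$ for every polynomial $f$ in $\xi_1,\xi_2$. We will use the following observation.
\begin{itemize}
\item[$(*)$] Evaluation at these three points is an isomorphism to $\F_2^3$, both on polynomials of degree at most one and on homogeneous quadratic polynomials.
\end{itemize}

By (3) we have
\[\varphi_t^1(f_1a_1+f_2a_2)=f_1(t)a_1+f_2(t)a_2.\]
So $\Phi_{1,3}$ and $\Phi_5$ are bijective by $(*)$.

Let $x=f+p\,a_1a_2$ lie in the kernel of $\Psi_{2,4}$ or of $\Psi_6$, where $f,p\in\F_2[\xi_1,\xi_2]$. In the first case $f$ is the sum of a linear and a quadratic form, and $p$ has degree at most one. In the second case $f$ is a cubic form and $p$ is a quadratic form. We show that $f$, its partial derivatives $\partial_if$, and $p$ vanish at all three points. If $S$ is abelian, then
\[\varphi_t(f)=f(t)+\sum_i\partial_if(t)\xi_i,\]
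and similarly for $p$. In the basis $\xi_1,\xi_2,a_1a_2$, the coefficient of $a_1a_2$ in $\varphi_t^2(x)$ is then $p(t)$. So $p=0$ by $(*)$, and hence $f(t)=\partial_if(t)=0$. If $S$ is nonabelian, then $\varphi_t(x)$ restricts on $V$ to $f(t)+\sum_i\partial_if(t)v_i^2$, and again $f(t)=\partial_if(t)=0$.

In both cases $(*)$ shows that the $\partial_if$ vanish identically. So $f$ is a square, which means that it is zero or the square of a linear form. As it vanishes at the three points, $f=0$. In the nonabelian case we are left with $\varphi_t(x)=p(t)a_1a_2$, and so $p=0$ as well.
\end{proof}

\subsection{The computation for cyclic centre}

We need two theorems about the ring $R=H^*(S)$ of a finite group. By Quillen \cite{quillen}, a homogeneous ideal has finite codimension if its restriction to each maximal elementary abelian $2$-subgroup $V$ has no nontrivial zero in $V\otimes\overline{\F}_2$. By Symonds \cite{symonds}, the local cohomology of $R$ at the ideal $\mathfrak m$ of elements of positive degree satisfies
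\begin{equation}\label{eq:symonds}
H^i_{\mathfrak m}(R)_j=0\quad\text{for }i+j>0.
\end{equation}

\begin{prop}\label{prop:cyclic}
Let $S$ be a nontrivial $2$-group with cyclic centre that satisfies the conditions of Lemma~\ref{lem:blackburn}. Then $\Phi_{1,3}$ and $\Phi_5$ are surjective, and $\Psi_{2,4}$ and $\Psi_6$ are injective.
\end{prop}

\begin{proof}
Let $z$ be the central involution. For any other involution $t$, the group $Z_t$ is metacyclic and its involutions are $z$, $t$ and $tz$. So Proposition~\ref{prop:noncyclic} applies to $Z_t$.

\begin{claim}
There is a class $\zeta\in H^4(S)$ with $\varphi_z^0(\zeta)=1$.
\end{claim}

It suffices to find a subgroup $C$ of index at most two that contains $z$, and a class $\xi\in H^2(C)$ that is nonzero on $\langle z\rangle$. If $C=S$ we then take $\zeta=\xi^2$. Otherwise we take the Evens norm of $\xi$, which restricts on $C$ to the product of $\xi$ and its conjugate \cite[Chapter~6]{evens}.

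If $S$ has a normal Klein four-group, let $C$ be its centraliser and use the last assertion of Proposition~\ref{prop:noncyclic}. If not, then all normal abelian subgroups of $S$ are cyclic. By \cite[Theorem~5.4.10]{gorenstein}, $S$ is then cyclic, dihedral, semidihedral or generalised quaternion, and we may take $C$ to be cyclic. This proves the claim.

Let $t\neq z$ and $y\in H^1(Z_t)$. By Proposition~\ref{prop:noncyclic}, both $H^1(Z_t)\oplus H^3(Z_t)$ and $H^5(Z_t)$ contain a class $x$ with
\[\varphi_t^1(x)=y\quad\text{and}\quad\varphi_z^1(x)=\varphi_{tz}^1(x)=0.\]
By Lemma~\ref{lem:phi}(b), $\Phi(\tr_{Z_t}^Sx)$ has component $y$ at $t$, and its other components are zero. For surjectivity it therefore remains to consider the component at $z$. For $y\in H^1(S)$ we have
\[\varphi_z^1(y)=y\quad\text{and}\quad\varphi_z^1(\zeta y)=y+y(z)\varphi_z^1(\zeta).\]
By Lemma~\ref{lem:phi}(a), $\varphi_z^1(\zeta)$ vanishes on $z$. So both expressions define automorphisms of $H^1(S)$. Hence $\Phi_{1,3}$ and $\Phi_5$ are surjective.

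\begin{claim}
Let $\zeta\in H^4(S)$ be any class with $\varphi_z^0(\zeta)=1$. If $x\in H^n(S)$, with $n\geq4$, restricts to zero on $Z_t$ for every involution $t\neq z$, then $x$ is divisible by $\zeta$.
\end{claim}

The map $\mu_z^*\colon R\to R[u]$ is injective and sends $\zeta$ to a monic polynomial. So $\zeta$ is not a zero divisor in $R=H^*(S)$.

If $z$ is not the only involution, then the maximal elementary abelian subgroups of $S$ are the groups $V=\langle z,t\rangle$. Such a $V$ is characteristic in the proper subgroup $Z_t$. Its normaliser therefore contains $Z_t$ with index two and interchanges $t$ and $tz$. Choose $\xi\in H^2(Z_t)$ with $\xi|_V=v^2$ and $v(z)=1$, and put $\eta_t:=\tr_{Z_t}^S\xi$. Transfers to $V$ from its proper subgroups vanish. So the double coset formula gives $\eta_t|_V=(v+v')^2$, where $v'$ is the conjugate of $v$. The linear form $v+v'$ is nonzero and vanishes on $z$, whereas $\zeta|_V$ does not vanish on $z$.

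By Quillen's theorem, the ideal generated by $\zeta$ and the $\eta_t$ has finite codimension. This also holds if $z$ is the only involution. Since $x\eta_t=\tr_{Z_t}^S(x|_{Z_t}\cdot\xi)=0$, the image of $x$ in $R/\zeta R$ lies in $H^0_{\mathfrak m}(R/\zeta R)_n$. Multiplication by $\zeta$ gives an exact sequence
\[H^0_{\mathfrak m}(R)_n\to H^0_{\mathfrak m}(R/\zeta R)_n\to H^1_{\mathfrak m}(R)_{n-4}.\]
The outer terms vanish by \eqref{eq:symonds}, which proves the claim.

By Proposition~\ref{prop:noncyclic}, an element of $\ker\Psi_6$ or $\ker\Psi_{2,4}$ restricts to zero on each $Z_t$ with $t\neq z$. Let $x\in\ker\Psi_6$. Then $x=\zeta y$ with $y\in H^2(S)$. As $\varphi_z(\zeta)$ is a unit, we get $\varphi_z(y)=0$. Hence $y=\varphi_z^2(y)=0$.

Let $x+y\in\ker\Psi_{2,4}$, with $x\in H^4(S)$ and $y\in H^2(S)$, and suppose that $x\neq0$. The claim gives $x=\zeta$, so $\varphi_z^0(y)=1$. Applying the claim with $y^2$ in place of $\zeta$ gives $x=y^2$. The equation $\varphi_z(x)=\varphi_z(y)$ now says that the unit $\varphi_z(y)$ is idempotent. So $\varphi_z(y)=1$, and $y=\varphi_z^2(y)=0$, a contradiction. Therefore $x=0$, and then also $y=\varphi_z^2(y)=0$.
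\end{proof}

\subsection{The computation for the three excluded groups}

\begin{prop}\label{prop:bad}
The map $\Phi_{1,3}$ is not surjective for $(\Z/2)^3$, $Q_8\times\Z/2$ or $G_{32}$.
\end{prop}

\begin{proof}
For $(\Z/2)^3$ the source has dimension $13$ and the target has dimension $21$.

For $Q_8\times\Z/2$, let $z$ be the involution of $Q_8$ and let $t$ generate the second factor. In degrees at most $3$ the cohomology is generated by classes of degree one, and these vanish on $z$. Hence $\varphi_t^1=\varphi_{tz}^1$ in these degrees.

For $G_{32}$ the target has dimension $9$. Consider the Lyndon--Hochschild--Serre spectral sequence for the centre $V$, with quotient $(\Z/2)^3$. A basis $v_1,v_2$ of $H^1(V)$ transgresses to quadratic forms $q_1,q_2\in\F_2[x_1,x_2,x_3]$, which describe the squaring map. They have no common nontrivial zero over $\F_2$, as all involutions lie in $V$. Every form of degree one or two in three variables has a nontrivial zero, by the Chevalley--Warning theorem. So $q_1$ and $q_2$ are coprime, and hence form a regular sequence. Therefore
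\[E_3=P\otimes\F_2[v_1^2,v_2^2],\qquad P:=\F_2[x_1,x_2,x_3]/(q_1,q_2),\]
and $P$ is Cohen--Macaulay of dimension one.

If $d_3(v_1^2)=d_3(v_2^2)=0$, the spectral sequence would collapse and $H^*(G_{32})$ would have Krull dimension three. By \cite{quillen} this dimension is the $2$-rank, which is two. So some $d_3(v_i^2)\in P$ is nonzero. Since $P$ has positive depth, this element is not annihilated by all of the $x_j$. Thus $d_3$ is nonzero on the $6$-dimensional space $E_3^{1,2}$.

As $E_3^{2,1}=E_3^{0,3}=0$, the classes inflated from $G_{32}/V$ have codimension at most $5$ in $H^3(G_{32})$. They are killed by every $\varphi_t^1$. So $\Phi_{1,3}$ has rank at most $3+5<9$.
\end{proof}

\section{Abelian groups and groups of small order}\label{sec:examples}

In this section $w=0$. For an abelian group whose $2$-Sylow subgroup needs $r\geq3$ generators, the source of $\Phi_{1,3}$ has dimension $r+\binom{r+2}3$. This is less than the dimension $r(2^r-1)$ of the target. So among abelian groups, those treated in \cite{KPR} are exactly the ones for which strong classification holds, even for smooth manifolds.

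\begin{example}\label{ex:elementary}
Let $\pi=(\Z/2)^r$ with $r\geq2$. A form of degree at most $6$ that restricts to zero on all subgroups of rank two is zero. Indeed, for $r\geq3$ it is by induction divisible by all $2^r-1\geq7$ nonzero linear forms. By Proposition~\ref{prop:noncyclic}, all four maps are therefore injective. Hence $\cK$ and $\cC$ are elementary abelian, with
\[\dim\cK=r(2^r-1)-\binom{r+4}5\quad\text{and}\quad\dim\cC=r(2^r-2)-\binom{r+2}3.\]
\end{example}

\begin{example}
According to the computer calculation in \cite[Section~5]{KPR}, exactly three groups of order at most $16$ have $\cK\neq0$. Theorem~\ref{thm:formula} gives the same orders.
\begin{center}
\begin{tabular}{l|c|c|c}
$\pi$&$\dim\coker\Phi_5$&$\dim\ker\Psi_6$&$\cK$ according to \cite{KPR}\\
\hline
\rule{0pt}{\normalbaselineskip}$(\Z/2)^4$&$4$&$0$&$(\Z/2)^4$\\
$\Z/4\times\Z/2\times\Z/2$&$2$&$0$&$(\Z/2)^2$\\
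$Q_8\times\Z/2$&$3$&$1$&$(\Z/2)^4$
\end{tabular}
\end{center}
The first row is Example~\ref{ex:elementary}.

For the second, write $H^*(\pi)=\Lambda[a]\otimes\F_2[\xi,x,y]$, with $\xi$ of degree two. Restriction to $(\Z/2)^3$ shows that both kernels consist of multiples $af$ with $f\in\F_2[\xi,x,y]$. If $af\in\ker\Psi_6$, then $f\in\ker\Phi_5$, so $f=0$. Next, $af\in\ker\Phi_5$ exactly when $\varphi_t^0(f)=0$ for all seven involutions. These are independent conditions on a space of dimension $9$. The source and target of $\Phi_5$ both have dimension $21$, so the cokernel has dimension $2$.

For the third, $H^*(\pi)$ is free over $\F_2[e,s]$ on $H^{\leq3}(Q_8)$. Here $e$ is the reduction of $c_2$ of $Q_8\subseteq SU(2)$, and $s$ generates $H^1(\Z/2)$. The image of $\Phi_5$ is that of $eH^1(\pi)\oplus s^4H^1(\pi)$, and has dimension $6$ in a target of dimension $9$. The kernel of $\Psi_6$ is $s^3H^3(Q_8)$.
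\end{example}

\begin{example}\label{ex:168}
Let $\pi=\F_8\rtimes(\Z/7\rtimes\Z/3)$ be the group of semilinear affine transformations of $\F_8$. Its $2$-Sylow subgroup is $(\Z/2)^3$. So by Example~\ref{ex:elementary} and restriction, $\cK=0$ and all four maps are injective. There is one conjugacy class of involutions, with centraliser $\Z/2\times A_4$, so the target of $\Phi_{1,3}$ is $\F_2$. The norm form of $\F_8$ over $\F_2$ is an invariant cubic, and so $H^3(\pi)\neq0$. Hence $\cC=0$.

The quadratic $2$-type therefore strongly classifies oriented Poincar\'e $4$-complexes with this fundamental group, although it does not do so for the $2$-Sylow subgroup. The same holds for every group containing $\pi$ with odd index, such as Janko's group $J_1$.
\end{example}

\end{document}
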